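\documentclass[aip,cha,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Unbounded spreading of energy in the weakly disordered Ding-Dong model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of colliding harmonic oscillators with disordered masses and spacings, for which simulations have suggested that spreading comes to a halt. We prove that it need not. For every realization of sufficiently weak disorder there are three-site initial states whose energy travels through the lattice as a chaotic spot, along any prescribed path and with arbitrarily small total loss. The spreading range can grow at least like $(t/\ln t)^{2/3}$. We find the critical energy for unbounded spreading to first order in the disorder strength.
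\end{abstract}

\maketitle

\begin{quotation}
A pulse crossing a disordered nonlinear lattice normally leaves some energy at each site that it visits. If the total energy is finite, one expects the pulse to stall. In the Ding-Dong model the outcome is especially sharp, because oscillators of small amplitude do not interact at all. We show that a chaotic spot can avoid this fate. By lingering before each step, it can adjust its phases so that the oscillator it leaves behind is almost at rest. The losses then have a finite sum, and the spot travels forever.
\end{quotation}

\section{Introduction}

Chains of colliding particles are among the simplest models of energy transport \cite{Casati}. The Ding-Dong model of Prosen and Robnik \cite{PR} consists of harmonic oscillators of equal frequency that interact only through elastic collisions. It is a convenient setting for a much debated question about disordered nonlinear lattices: does an initially localized packet spread indefinitely \cite{PS,FKS}, or does it stop \cite{JKA}?

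Roy and Pikovsky \cite{RP} simulated this model with random spacings and with random masses. In every run the range of excited sites became constant, and they concluded that the spreading stops. Later simulations by Pikovsky \cite{P20} were described by a subdiffusive law with exponent about $1/6$. Aubry \cite{Aubry} proved that the amplitude of a colliding packet cannot decay to zero, and argued on statistical grounds that chaotic spots should wander over the whole lattice. Basko \cite{Basko} developed a related picture for the nonlinear Schr\"odinger chain. These works leave open whether even one localized solution of the disordered Ding-Dong model spreads without bound.

In this paper we construct such solutions. The scheme is that of Arnold's transition chains \cite{Arnold}. Transfer of energy along prescribed paths has been proved for pendulum lattices by Kaloshin, Levi and Saprykina \cite{KLS} and by Giuliani and Guardia \cite{GG}, with couplings designed for the purpose. Here the interaction is given, the disorder is arbitrary apart from its size, and all but three oscillators start exactly at rest. We also borrow the contraction argument of the anti-integrable limit \cite{AA}, and we use the sensitivity of nearly grazing impacts \cite{Nordmark,PRK}. All estimates are derived below.

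Section II states the results. Section III constructs chaotic spots on three sites, and Sec.~IV moves a spot by one site. Section V iterates this step, and Sec.~VI discusses what remains open.

\section{Disordered Ding-Dong model}

The Hamiltonian is
\[
H=\sum_k\Big(\frac{p_k^2}{2m_k}+\frac{m_kq_k^2}{2}\Big),
\]
and particles $k$ and $k+1$ collide elastically when $q_k-q_{k+1}=r_k$. We assume
\begin{equation}\label{dis}
|m_k-1|\le\delta,\qquad |r_k-1|\le\delta\qquad(k\in\mathbb Z),
\end{equation}
and put $E_*=\frac12\sup_k m_k\max(r_{k-1},r_k)^2$. The spreading range $\Delta(t)$ is the distance between the extreme sites that have been excited up to time $t$.

\begin{theorem}
For each $\e\in(0,1)$ there is $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$, let the masses and spacings be any sequences satisfying (\ref{dis}), and let $E=E_*+\e\delta$ and $\lambda>0$.

(a) Let $k_0,k_1,\dots$ be any sites with $|k_{j+1}-k_j|=1$. There are a solution of energy $E$, initially supported on $k_0-1,k_0,k_0+1$, and times $0=t_0<t_1<\dots\to\infty$, such that during $[t_j,t_{j+1}]$ all collisions, and all but $\lambda$ of the energy, are confined to the four sites within distance one of $k_j$ or $k_{j+1}$.

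(b) For $k_j=j$ the solution can be chosen so that $t_j=O(j^{3/2}\ln j)$. Hence $\Delta(t)\ge c\,(t/\ln t)^{2/3}$ for $t\ge2$, with $c>0$.
\end{theorem}

\begin{corollary}
Let all $m_k$ and $r_k$ be independent and uniform on $[1-\delta_m,1+\delta_m]$ and $[1-\delta_r,1+\delta_r]$, respectively, with $\delta=\max(\delta_m,\delta_r)>0$. Almost surely $E_*=\frac12(1+\delta_m)(1+\delta_r)^2$, and the following statements hold.

(i) Every finitely supported state of energy $E<E_*$ has bounded range.

(ii) If $\delta<\delta_0(\e)$, then for every $E\ge E_*+\e\delta$ some finitely supported state of energy $E$ has $\Delta(t)\ge c\,(t/\ln t)^{2/3}$.

Thus the critical energy for unbounded spreading is $E_*+o(\delta)$.
\end{corollary}

We work with the amplitudes $z_k=(q_k+ip_k/m_k)e^{it}$, which are constant between collisions. The energy $\frac12\sum m_k|z_k|^2$ and the \emph{moment} $\sum m_kz_k$ are conserved.

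Put $w_k=z_k-z_{k+1}$, so that $q_k-q_{k+1}=\mathrm{Re}(w_ke^{-it})$. A bond with $|w_k|<r_k$ never collides. A bond with $|w_k|>r_k$ is called \emph{active}. It collides at times $t\equiv\arg w_k-\theta_k\pmod{2\pi}$, where $\cos\theta_k=r_k/|w_k|$. The collision reverses the relative velocity, so it acts as
\begin{equation}\label{coll}
w_k\mapsto e^{-2i\theta_k}w_k,\qquad m_kz_k+m_{k+1}z_{k+1}\ \text{fixed}.
\end{equation}
Left alone, the bond collides again after a time $2\pi-2\theta_k$.

In our solutions the angles $\theta_k$ are small and at most two bonds are active at once. If two are active, they are adjacent and $w_k\approx-w_{k+1}$, so their collision times differ by about $\pi$. This gives the \emph{ordering rule}: after a collision, the next one occurs on the other active bond if there is one, and on the same bond otherwise.

\section{Chaotic spots on three sites}

We use the parameters
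\[
\eta=\sqrt{200\,\delta},\qquad \kappa_-=\e/200,\qquad a=\sqrt{\kappa_-}/4 .
\]
A small number $\sigma\le a^2/8$ will be fixed in Lemma~\ref{pass}, and $\eta$ is taken small after that. Constants $C$ and $O(\cdot)$ depend only on $\e$. Constants $L$ may also depend on $\delta$. None of them depends on the realization or on the position in the lattice.

\subsection{Scaled variables}

A \emph{window} consists of four consecutive sites labeled $0,1,2,3$ in either direction, with spacings $r_{01},r_{12},r_{23}$. The spot occupies the \emph{triple} $0,1,2$. The bond $12$ is called \emph{primary}, and site $0$ is the \emph{satellite}. Let $z_{12}$ and $Y$ be the mass-weighted mean amplitudes of the pair $1,2$ and of the triple. Define
\[
w=z_1-z_2,\quad w'=z_1-z_0,\quad b=z_{12}-z_0,\quad B=Y-z_3,
\]
and $\varphi=\arg b$, $\chi=\arg B$. With $M=m_0+m_1+m_2$, $\mu=m_2/(m_1+m_2)$ and $\alpha=m_0/M$,
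\begin{equation}\label{lin}
w'=b+\mu w,\qquad z_2-Y=\alpha b-(1-\mu)w .
\end{equation}
The energy of the triple is $M|Y|^2/2+I$, where
\begin{align}
2I&=\big(m_1m_2|w|^2+m_0m_1|w'|^2+m_0m_2|w-w'|^2\big)/M\nonumber\\
&=\mu m_1|w|^2+\alpha(m_1+m_2)|b|^2 .\label{I}
\end{align}
Collisions inside the triple conserve $I$, $Y$ and $B$. Primary collisions also conserve $b$.

Let $I_0$ be the value of $I$ at $w=r_{12}$, $w'=r_{01}$. Let $\theta$ be the collision angle of the primary bond, and put $\rho(I)=\sqrt{2I(1/m_2-1/M)}$. The scaled variables are
\begin{gather*}
W=\frac{6(I-I_0)}{\eta^2},\qquad u=\frac\theta\eta,\qquad v=-\frac{\arg(w/b)}{2\eta},\qquad
K=\frac{2(|B|+\rho(I)-r_{23})}{\eta^2},\\
D=\frac{2(|w|-r_{12})}{\eta^2},\qquad D'=\frac{2(|w'|-r_{01})}{\eta^2}.
\end{gather*}
The \emph{position} $v$ is defined modulo $\pi/\eta$. A primary collision increases it by exactly the \emph{speed} $u$. For bounded $W,u,K$, the moduli $|w|,|b|,|B|$ equal $1,\frac12,\frac13$ up to $O(\eta^2)$.

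The expansions below concern analytic functions of $\eta$, the scaled variables, and the bounded parameters $(m_k-1)/\eta^2$, $(r_k-1)/\eta^2$. Their remainders are therefore uniform in $C^1$ on the compact sets that we use.

From (\ref{lin}),
\begin{align}
|w'|^2&=(|b|+\mu|w|)^2-4\mu|b||w|\sin^2\eta v,\label{in}\\
|z_2-Y|^2&=\big(\alpha|b|+(1-\mu)|w|\big)^2-4\alpha(1-\mu)|b||w|\cos^2\eta v.\label{out}
\end{align}
For bounded $v$ we have $\arg(w'/w)=\eta v+O(\eta^3)$. Expanding the first line of (\ref{I}) then gives
\begin{equation}\label{W}
D+D'+v^2=W+O(\eta^2),\qquad D=u^2+O(\eta^2).
\end{equation}
By (\ref{in}) and (\ref{W}), the satellite bond is active only on the arc $v^2<G+O(\eta^2)$, where $G=W-u^2$.

The Cauchy--Schwarz inequality and the second line of (\ref{I}) give $\alpha|b|+(1-\mu)|w|\le\rho(I)$, with equality at $|b|=\mu|w|$. Our states are within $O(\eta^2)$ of the equality case, so
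\begin{equation}\label{rho}
\alpha|b|+(1-\mu)|w|=\rho(I)+O(\eta^4).
\end{equation}

\subsection{Examples of passages}

Denote a primary collision by $T$ and a satellite collision by $T'$. The latter changes $\arg w'$ by $-2\theta'$, where $\theta'$ is its collision angle, and changes $\arg w$ by $-\theta'+O(\eta^3)$. For bounded $v$, the leading terms as $\eta\to0$ are therefore
\begin{align*}
T&:\ v\mapsto v+\sqrt D,\quad D\text{ fixed};\\
T'&:\ v\mapsto v-\sqrt{D'},\quad D'\text{ fixed},\quad \varphi\mapsto\varphi-3\eta\sqrt{D'} .
\end{align*}
The remaining variable follows from $D+D'+v^2=W$. We need two ways of passing through the active arc.

A \emph{kiss} is a single collision $T'$. If it starts at $v=\sqrt{G/5}$, then $\sqrt{D'}=2\sqrt{G/5}$. It ends at $v=-\sqrt{G/5}$ with the same speed. At this point the derivative of the outgoing $D$ with respect to the incoming $v$ is $\sqrt{5G}\ne0$.

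An \emph{exchange} is $T'$ followed by $T$, after which the labels $0$ and $2$ are interchanged. For $W=17$ take
\[
(D,D',v)=(12,4,-1)\xrightarrow{T'}(4,4,-3)\xrightarrow{T}(4,12,-1).
\]
In the new labels the final state is $(12,4,1)$, and the last collision was on the new satellite bond. The value of $W$ is unchanged. The derivatives of the two successive new values of $v$ with respect to the incoming $v$ are $1/2$ and $3/4$. Those of the intermediate $D$ and the final $D'$ are $1$ and $1/2$. Thus the outgoing speed again has a nonzero derivative. By homogeneity this example exists whenever $u^2=12W/17$.

We call both moves \emph{passages}, and take reference values in the compact set
\[
\mathcal N=\{(u,W):\ u>0,\ 16\le W\le18,\ \kappa_-/2\le W-u^2\le5W/17\}.
\]

\begin{lemma}\label{pass}
There are $\sigma>0$ and $C_0$ such that the following holds for small $\eta$. Suppose $(u^*,W^*)\in\mathcal N$ and $|u-u^*|,|u'-u^*|,|W-W^*|\le\sigma$. Then there is a kiss with incoming speed $u$ and outgoing speed $u'$. It has entry position $V(u,u',W)$, exit position $V_1(u,u',W)$, and phase increment $\eta\,\Omega(u,u',W)$. These functions have $C^1$ norms at most $C_0$, and $\partial_W\Omega\le-1/3$.

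If $(u^*)^2=12W^*/17$, the same holds for an exchange, apart from the inequality for $\Omega$. The positions are arbitrarily close to those in the examples when $\sigma$ and $\eta$ are small.
\end{lemma}

\begin{proof}
Apply the implicit function theorem to the two examples and use compactness. For the limiting kiss, $\Omega(u,u,W)=-6\sqrt{(W-u^2)/5}$. Its $W$-derivative is $-3/\sqrt{5G}<-1/2$.
\end{proof}

A \emph{leg} is a run of $N$ primary collisions, with $N$ \emph{odd}, that leads once around the circle from the exit $V_1$ of one passage to the entry $V$ of the next:
\begin{equation}\label{leg}
Nu=\pi/\eta+V-V_1 .
\end{equation}
A window is \emph{quiet} if $|K|\le0.1$, its moment $Z_4$ satisfies $|Z_4|\le1.1$, and $|z_k|\le0.1$ outside it.

\begin{lemma}\label{true}
In quiet windows, legs and passages are the true collision sequence of the lattice.
\end{lemma}

\begin{proof}
Put $\omega=\sqrt{W/17}$, so that $\omega>0.96$. Up to errors that vanish with $\sigma$ and $\eta$,
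\[
|V|,|V_1|\le\omega,\qquad \sqrt G\le\sqrt5\,\omega,\qquad u\ge\sqrt{12}\,\omega .
\]
Since $\sqrt{12}-1>\sqrt5$, the first collision of a leg leaves the active arc and only the last one reenters it.

For the bond $23$, Eq.~(\ref{out}) gives
\[
|z_2-z_3|-r_{23}\le\tfrac12\eta^2K-\big(\tfrac14+O(\eta^2)\big)\cos^2\eta v .
\]
This is negative during passages. After $j$ collisions of a leg, (\ref{leg}) gives
\[
v-\frac{\pi}{2\eta}=\frac{V+V_1}2+\Big(j-\frac N2\Big)u .
\]
Because $N$ is odd, the modulus is at least $(\sqrt3-1)\omega$ up to small errors, and so exceeds $0.6$. As $0.6^2/4>0.1/2$, the bond $23$ stays inactive whatever the value of $\varphi$.

Finally, $Y=(Z_4+m_3B)/(M+m_3)$. Hence $|Y|<0.37$ and $|z_0|,|z_3|<0.8$, and all other bonds are inactive. The ordering rule now gives the asserted sequence.
\end{proof}

\subsection{Chaotic states}

We follow two-parameter families of initial data. A \emph{sheet} with reference point $(u^*,W^*)\in\mathcal N$ is a $C^1$ family $x(u,W)$ of three-site initial states, defined for $|u-u^*|\le\sigma/4$ and $W\in J$. Here $J$ is a closed subinterval of $[W^*-\sigma/4,W^*+\sigma/4]$. We require that all its orbits go through the same finite collision sequence and then begin a leg, in a quiet window, with the values $(u,W)$. Their position $U(u,W)$ at that moment must be an exit position from Lemma~\ref{pass}, with $|\partial_uU|\le2C_0$.

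The \emph{frozen data} $F(u,W)$ consist of $Y$ and the amplitudes outside the triple. We measure them in $\ell^1$. The \emph{size} of a sheet is the supremum of
\[
1,\quad |\partial_WU|,\quad |\partial_u\varphi|,\quad \partial_W\varphi,\quad |\nabla F| ,
\]
with $\varphi$ lifted to the real line. The term $\partial_W\varphi$ deliberately carries no absolute value.

To append a leg and a passage, choose an odd $N$ with $|Nu^*-\pi/\eta|\le3u^*$. Choose also a new reference speed within $\sigma/4$ of $u^*$, keeping the reference point in $\mathcal N$. For $u'$ in the new speed interval, (\ref{leg}) reads
\[
u=N^{-1}\big[\pi/\eta+V(u,u',W)-U(u,W)\big].
\]
The right side is $u^*+O(\eta)$ and is a contraction in $u$. The solution $u=f(u',W)$ obeys
\begin{equation}\label{f}
|f-u^*|+|\partial_{u'}f|\le C\eta,\qquad |\partial_Wf|\le C\eta\,(1+\sup|\partial_WU|).
\end{equation}
The new sheet is $x(f(u',W),W)$, a subset of the old one. Its data are
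\begin{equation}\label{new}
U'=V_1(f,u',W),\qquad \varphi'=\varphi(f,W)+\eta\Omega(f,u',W),\qquad F'=F(f,W).
\end{equation}
In particular $|\partial_{u'}U'|\le2C_0$. With at most $C$ legs we can reach any reference speed allowed by $\mathcal N$ at the given $W^*$.

\begin{lemma}\label{twist}
Append $n$ legs, with at most one exchange, to a sheet of size at most $S$. There is $S'$, depending only on $S,\e,\delta$, such that the new sheet has size at most $S'$ and $|\partial_uF|\le S'2^{-n}$. If all passages are kisses, then also $\partial_W\varphi\le S'-n\eta/4$.
\end{lemma}

\begin{proof}
Let $A_j$ and $P_j$ be the suprema of $|\partial_WU|$ and $|\partial_u\varphi|$ after $j$ legs. By (\ref{f}) and (\ref{new}),
\[
A_{j+1}\le C+C\eta A_j,\qquad P_{j+1}\le C\eta(1+P_j).
\]
Thus $A_j\le2C+2^{-j}S$ and $P_j\le2C\eta+2^{-j}S$. One more leg changes $\partial_W\varphi$ by
\[
\eta\,\partial_W\Omega+(\partial_u\varphi+\eta\,\partial_u\Omega)\,\partial_Wf
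=\eta\,\partial_W\Omega+O(\eta^2)+O(2^{-j}S^2).
\]
Summing and using Lemma~\ref{pass} gives the bounds on $\varphi$. Each leg multiplies $\sup|\partial_uF|$ by at most $C\eta$. It changes $\partial_WF$ by $\partial_uF\,\partial_Wf$, which is summable.
\end{proof}

Now append kisses indefinitely, with fixed $u^*$ and $N$. By (\ref{f}) the sheets converge uniformly to a continuous curve $x_\infty(W)$, which we call the \emph{spine}. Its orbits stay in the triple forever. A subscript $\infty$ denotes values on the spine.

There are at least two admissible values of $N$ at each leg. The same nested construction realizes every sequence of such choices, so these permanently confined spots are chaotic in the sense of symbolic dynamics.

\section{Motion of a spot}

\subsection{Switching the satellite}

Reversing the labels of a window keeps the primary bond and makes site $3$ the satellite. We mark the reversed quantities with a tilde. Then $\tilde w=-w$ and $\tilde b=B+\alpha b$. Define $s$ and $d$ by
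\[
\varphi-\chi\equiv3\eta s\pmod{2\pi},\qquad \arg(\tilde b/b)=-2\eta d .
\]
For bounded $s$, the triangle formed by $B$ and $\alpha b$ gives
\[
d=s+O(\eta^2),\qquad |\tilde b|=|B|+\alpha|b|-\tfrac12\eta^2d^2+O(\eta^4).
\]
Equations (\ref{in}) and (\ref{W}) for the reversed window show that
\[
\tilde W-u^2=2\big(|\tilde b|+(1-\mu)|w|-r_{23}\big)/\eta^2+O(\eta^2).
\]
Using (\ref{rho}), and then the symmetry between the two labelings, we obtain
\begin{gather}
\tilde W-u^2=K-d^2+O(\eta^2),\qquad W-u^2=\tilde K-d^2+O(\eta^2),\label{S1}\\
\tilde\chi-\chi=4\eta d+O(\eta^3),\qquad \tilde v=v-\frac\pi{2\eta}-d .\label{S2}
\end{gather}
For the angle we used $\chi=\varphi-3\eta d$, $\tilde\varphi=\varphi-2\eta d$ and $\tilde\chi=\tilde\varphi+3\eta d$, up to $O(\eta^3)$. Note that $\tilde W+\tilde K=W+K+O(\eta^2)$.

A \emph{switch} is a run of primary collisions over half of the circle, leading from a kiss on site $0$ to a kiss on site $3$.

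\begin{lemma}\label{switch}
Take a sheet of size at most $S$ with reference point $(u^*,W^*)$. Let $(u^*,\tilde W^*)\in\mathcal N$ and $d_*\in\{a,-2a\}$. Suppose that on the sheet
\[
|K+(u^*)^2-\tilde W^*-d_*^2|\le\sigma,\qquad |K+W-\tilde W^*|\le0.08 .
\]
Let $W_0\in J$ be at distance at least $\ell>0$ from the ends of $J$, and let $n\ge L(S)/\ell$.

Then the sheet contains a sheet for the reversed window, reached by $n$ legs and a switch, with $\tilde J=[\tilde W^*-\sigma/4,\tilde W^*+\sigma/4]$ and reference speed $u^*$. Its size is at most a constant $L_1$ independent of $S$. On it the old data $(W,F)$ differ from $(W_0,F_\infty(W_0))$ by at most $L(S)/n$, and
\begin{equation}\label{ang}
\tilde\chi-\chi=4\eta\Big(\mathrm{sgn}(d_*)\sqrt{K+(u^*)^2-\tilde W}+O(\eta)\Big).
\end{equation}
Moreover, there is a Lipschitz function $\Theta(W,K,\tilde W)$, independent of $n$ and also of the form (\ref{ang}), such that on the spine of the new sheet
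\begin{equation}\label{Th}
\big|\tilde\chi-\chi-\Theta(W_0,K_\infty(W_0),\tilde W)\big|\le L(S)/n .
\end{equation}
\end{lemma}

\begin{proof}
Append $n$ legs with kisses and fixed $u^*,N$. The angle $\chi$ is a smooth function of $F$. By Lemma~\ref{twist}, $\xi=\varphi-\chi$ therefore satisfies $\partial_W\xi\le-n\eta/8$ and $|\partial_u\xi|\le L(S)$.

Choose an integer $j$ with $\xi(u^*,W_0)-2\pi j\in[0,2\pi)$. For $|s|\le1$, the equation $\xi(u,W)=2\pi j+3\eta s$ has a unique solution $W(u,s)$, and
\[
|W-W_0|+|\nabla W|\le L(S)/n .
\]
On this family $W$ and $F$ are thus constant up to $L(S)/n$ in $C^1$. Also $|\partial_uU|\le3C_0$ and $|\partial_sU|\le1$.

For $|u-u^*|\le\sigma/4$ and $\tilde W\in\tilde J$, the number $K+u^2-\tilde W$ is within $4\sigma$ of $d_*^2$, so it is at least $a^2/2$. Hence (\ref{S1}) determines $s$ and $d$, with the sign of $d_*$, as functions of $(u,\tilde W)$ with $C^1$ norms at most $C$.

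Let $N'$ be an integer nearest to $\pi/(2\eta u^*)$. By (\ref{S2}), the condition that $N'$ primary collisions lead to a kiss on site $3$ with outgoing speed $u'$ is
\begin{equation}\label{half}
N'u=\frac\pi{2\eta}+d+V(u,u',\tilde W)-U .
\end{equation}
As before, this is solved by contraction, with $u=u^*+O(\eta)$ and $\nabla u=O(\eta)$.

This is the true collision sequence. By the inequalities in the proof of Lemma~\ref{true}, the old satellite becomes inactive at the first of the $N'$ collisions, and the new satellite becomes active only at the last. The reversed window is quiet by the second hypothesis.

We have obtained a sheet with parameters $(u',\tilde W)$. Its data are smooth functions of $u,u',s,W,F$, whose derivatives are now bounded independently of $S$. This gives $L_1$. Equation (\ref{ang}) follows from (\ref{S1}) and (\ref{S2}).

To define $\Theta$, consider infinitely many legs before and after the switch. Their speeds $u_j$, $j\in\mathbb Z$, must satisfy
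\[
Nu_j=\pi/\eta+V(u_j,u_{j+1},W_j)-V_1(u_{j-1},u_j,W_j)\qquad(j\ne0),
\]
where $W_j=W$ for $j<0$ and $W_j=\tilde W$ for $j>0$. At $j=0$ they satisfy (\ref{half}), with $U=V_1(u_{-1},u_0,W)$ and $d$ determined by $(u_0,W,K,\tilde W)$. After division by $N$ or $N'$, this system is a contraction of $\{\sup_j|u_j-u^*|\le\sigma/4\}$ with constant $C\eta$. Its unique solution is Lipschitz in $(W,K,\tilde W)$. Let $\Theta$ be the corresponding value of $\tilde\chi-\chi$.

An orbit on the new spine satisfies the same equations for $j>-n$, with parameters within $L(S)/n$ of $(W_0,K_\infty(W_0),\tilde W)$. The differences $e_j\le\sigma$ between the two sequences of speeds obey
\[
e_j\le C\eta\max(e_{j-1},e_j,e_{j+1})+L(S)/n\qquad(j>-n).
\]
Iterating gives $e_0\le L(S)/n$, after enlarging the constant. This proves (\ref{Th}).
\end{proof}

\subsection{One step along the lattice}

Put $Z_0=\sqrt{1-17\eta^2}$. A sheet is \emph{clean} if $|z_k|\le\eta^4$ outside the triple, and the energy $E_3$ and moment $Z_3$ of the triple are within $\eta^4$ of $E$ and $Z_0$.

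To first order in $\delta$ we have $|E-\frac12|\le\frac52\delta$ and $|I_0-\frac13|\le\delta$. Since $I=E_3-|Z_3|^2/2M$, a clean sheet has $|W-17|<0.2$.

The Cauchy--Schwarz inequality gives $|Y|+\rho(I)\le\sqrt{2E_3/m_2}$. As in (\ref{rho}), the defect is $O(\eta^4)$, because $|Y|=\frac13+O(\eta^2)$ and $\rho=\frac23+O(\eta^2)$. On a clean sheet, therefore,
\begin{equation}\label{kap}
K=\kappa+O(\eta^2),\qquad \kappa=\frac{2\big(\sqrt{2E/m_2}-r_{23}\big)}{\eta^2}\in\Big[\kappa_-,\frac1{20}\Big].
\end{equation}
The lower bound is where $E=E_*+\e\delta$ is used. These statements hold for either choice of the primary bond, so exchanges on clean sheets take place between quiet windows.

Enlarge $L_1$, if necessary, to cover the initial sheet of Sec.~V. Let $L_0\ge L_1$ be the bound $S'$ of Lemma~\ref{twist} for $S=L_1$. We say that a sheet has \emph{precision} $n$ if its size is at most $L_0$, $|J|=1/n$ and $|\partial_uF|\le1/n$. Its frozen data then vary by at most $L/n$.

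\begin{lemma}\label{step}
There are $n_*$ and $L$ with the following property. Let $n'\ge n\ge n_*$ and $|\zeta|\le\eta^4$. Every clean sheet of precision $n$ contains a sheet of precision $n'$ whose triple is shifted by one site, in either prescribed direction. On it the amplitude of the site left behind is within $L/n'$ of $\zeta$. The step takes time at most $Ln'$ and involves only the four sites of the two triples.
\end{lemma}

\begin{proof}
By changing the reference speed and making one exchange if necessary, we arrange that site $3$ is to be gained and site $0$ is to be left behind. The energy $E_4$ and moment $Z_4$ of this window are conserved during the step. They vary over the sheet by at most $L/n\le\eta^4$.

Let $W^A$ be the midpoint of $J$. Let $W^B$ be the value that $\tilde W$ would have if $z_0=0$, with $E_4,Z_4$ taken at one point of the sheet. Let $\tilde\kappa$ be the number (\ref{kap}) for the reversed window. Applying (\ref{S1}) to a state with $z_0=z_3=0$ and these $E_4,Z_4$ gives
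\[
W^A+\kappa=W^B+\tilde\kappa+O(\eta^2).
\]

We make three switches, with
\[
(d_1,d_2,d_3)=(a,-2a,a),\qquad (u_i^*)^2=W^B-\kappa+d_i^2 .
\]
The two values of $G$ at the $i$th switch are $\kappa-d_i^2$ and $\tilde\kappa-d_i^2+O(\eta^2)$. Hence all reference points lie in $\mathcal N$. Before each switch we reach the speed $u_i^*$ with at most $C$ legs. By Lemma~\ref{twist}, the sizes of the sheets stay below a fixed constant.

\emph{First switch.} Apply Lemma~\ref{switch} with $W_0=W^A$ and $\tilde W^*=W^B$, using $Ln$ legs.

\emph{Second switch.} On the resulting sheet apply Lemma~\ref{switch} with $W_0=W^B$ and $\tilde W^*=W^A$. Use a fixed number of legs, large enough that the errors $L(S)/n$ of that lemma are below $\eta^2$. Site $0$ is now the satellite again. Write $W=W^A-\tau$ on the new sheet, with $|\tau|\le\sigma/4$. Then $K=\kappa+\tau+O(\eta^2)$. By (\ref{ang}), the angle $\chi$ has advanced from its initial value $\arg Z_4+O(\eta^4)$ by
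\[
4\eta\big(a-\sqrt{4a^2+\tau}+O(\eta)\big).
\]

\emph{Third switch.} Let $M_4$ be the mass of the window. We have the exact identities
\[
z_0=\frac{Z_4-\tilde M\tilde B}{M_4},\qquad
E_4=\frac{|Z_4|^2}{2M_4}+\tilde I+\frac{m_0\tilde M}{2M_4}|\tilde B|^2 .
\]
Thus $z_0=\zeta$ precisely when $\tilde B$ equals $B^\sharp=(Z_4-M_4\zeta)/\tilde M$. The modulus is correct precisely when $\tilde W$ takes a certain value $W^\sharp=W^B+O(\eta^2)$. It remains to match the argument.

On the spine of the current sheet, at speed $u_3^*$, define the continuous function
\[
h(\tau)=\chi_\infty+\Theta(W^A-\tau,K_\infty,W^\sharp)-\arg B^\sharp .
\]
Since $\arg B^\sharp=\arg Z_4+O(\eta^4)$, Lemma~\ref{switch} gives
\begin{equation}\label{h}
h(\tau)=4\eta\Big(a-\sqrt{4a^2+\tau}+\sqrt{a^2+\tau}+O(\eta)\Big).
\end{equation}
The leading expression vanishes at $\tau=0$ and is strictly increasing. For small $\eta$, $h$ therefore has a zero $\tau_0$ with $|\tau_0|<\sigma/8$.

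Apply Lemma~\ref{switch} with $W_0=W^A-\tau_0$ and $\tilde W^*=W^B$, using $n'$ legs. On the new spine choose $\tilde W$ equal to the value of $W^\sharp$ at $x_\infty(W_0)$. By (\ref{Th}) and the two identities above, $|z_0-\zeta|\le L/n'$ at this point.

Append $n'$ further legs with kisses, and restrict $\tilde J$ to an interval of length $1/n'$ about the chosen value. By Lemma~\ref{twist} the resulting sheet has precision $n'$. It contains the chosen point, so $|z_0-\zeta|\le L/n'$ throughout.

At all stages $|K|\le1/20+\sigma$, so the windows are quiet. We used at most $Ln'$ legs, each lasting a time $O(1/\eta)$.
\end{proof}

\section{Spreading of an initially localized field}

\begin{proof}[Proof of the Theorem]
We first construct a sheet on the triple centered at $k_0$, labeled from left to right, with all other sites at rest. Determine $Y>0$ by $MY^2/2=E-I$. Choose $W^*$ so that $MY=Z_0$ at $W=W^*$, and choose any $u^*$ with $(u^*,W^*)\in\mathcal N$. Put
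\[
U=V_1(u,u,W),\qquad \varphi=\eta(u+2U).
\]
With this phase, the first collision of the leg occurs at $t=0$. We take the state just after that collision as the initial state. Let $J$ be centered at $W^*$ and have length $1/n_0$. For large $n_0$ this is a clean sheet of precision $n_0$, and $|Z_3-Z_0|\le L/n_0$.

(a) Put $n_j=\Lambda(j+1)^2$, with $\Lambda$ a large integer. Apply Lemma~\ref{step} repeatedly along the prescribed path, with $\zeta=0$ and $n'=n_j$ at step $j$. Each site outside the current triple is either untouched or has the amplitude with which it was last left behind. Hence at the end of every step
\[
\sum_{k\notin\mathrm{triple}}|z_k|\le L\sum_j\frac1{n_j}\le\frac{2L}{\Lambda}.
\]
For large $\Lambda$ the outside energy is below $\lambda$. Conservation of energy and moment then shows that each new sheet is clean, so the induction continues.

The sheets are nested, nonempty, compact sets of initial data on the same three sites. Any point of their intersection follows the whole path. Consecutive collisions are more than one time unit apart, so $t_j\to\infty$.

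(b) For $k_j=j$ we can allow larger losses, provided that their moments cancel. Put
\[
n_j=\big\lceil\Lambda\sqrt{j+1}\,\ln(j+2)\big\rceil,\qquad n_{-1}=n_0 .
\]
At step $j\ge1$ choose $\zeta_j$ so that $Z_4-m_0\zeta_j=Z_0$ at one point of the current sheet. The moment of the new triple is $Z_4-m_0z_0$, and $Z_4$ varies by at most $L/n_{j-1}$. Hence after the step
\[
|Z_3-Z_0|\le L/n_{j-1}.
\]
The site to be gained is always at rest, so $Z_4=Z_3$ at the start of each step. It follows that $\zeta_j$ and the amplitude left behind at step $j$ are at most $L/n_{j-2}$ in modulus.

The total energy left behind is therefore at most $L\sum_jn_j^{-2}$. This sum converges and is arbitrarily small for large $\Lambda$. All sheets are again clean, and the induction continues. Lemma~\ref{step} gives
\[
t_j\le L\sum_{i\le j}n_i=O(j^{3/2}\ln j).
\]
Since $\Delta(t)\ge\max(j,2)$ for $t\ge t_j$, the bound on the range follows.
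\end{proof}

\begin{proof}[Proof of the Corollary]
The value of $E_*$ follows from independence. Almost surely there are sites $k$ arbitrarily far to the right with $m_kr_k^2/2$ arbitrarily close to $E_*$. For $E<E_*$, choose such a site beyond the initial support with $m_kr_k^2/2>E$. It cannot reach $q_k=r_k$, so it never hits its resting neighbor. The same argument applies on the left, and (i) follows.

For (ii), start from the solution in part (b). Place the excess energy $E-E_*-\e\delta$ on finitely many sites $k\le-4$, with amplitudes at most $1/4$. These oscillators never collide and do not affect the spot.
\end{proof}

\section{Conclusions}

Weak disorder does not force spreading to stop in the Ding-Dong model. Slightly above the elementary barrier $E_*$, every realization carries spots that follow arbitrary paths, and some of them move faster than diffusively. This disproves the arrest inferred in Ref.~\cite{RP} as a statement about all localized initial states, for both kinds of disorder studied there. It also shows that the unlimited wandering envisaged in Ref.~\cite{Aubry} does occur. Unlike a compacton, the spot has no fixed speed: it waits longer at each step in order to lose less.

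Our solutions are finely tuned, and the proof says nothing about their measure. It is therefore consistent with the simulations of Refs.~\cite{RP,P20}, which sample random initial states, and the fate of a typical state remains open. We have not computed $\delta_0$, and we do not claim that the exponent $2/3$ is optimal. It would be interesting to know whether the critical energy is exactly $E_*$, and whether traveling spots persist at strong disorder.

\end{document}
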